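\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Detector acceptances for long-lived particles with guaranteed precision: exact geometry, decay chains and matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sensitivity estimates for far detectors require the probability that the long-lived particles of a generated event produce an accepted signal. Existing tools obtain it by approximating the detector or by sampling angles and vertices. Here, we present a deterministic method with proven error bounds. It applies to arbitrary polyhedral detectors, decay chains, absorption and production in matter, and geometrical requirements on final-state tracks. For each event we construct $O(\log^2(1/\eta))$ azimuthal angles that give the acceptance within $\eta$ for all lifetimes and interaction lengths at once, and we show that this scaling is optimal. We also derive upper and lower bounds from moments that are available in closed form. For a promptly produced particle with a decay length above $82$\,m, three exponentials describe the MATHUSLA box with a relative error below $4\times10^{-6}$, whereas the 21-layer model of \texttt{Displaced Decay Counter} aims at the percent level.
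\end{abstract}

\section{Introduction}\label{sec:intro}

Long-lived particles (LLPs) have become a central target of new-physics searches at the Large Hadron Collider (LHC), and several detectors far from the interaction points have been proposed or built to observe their decays~\cite{Curtin:2018mvb,Knapen:2022afb}. To compare these projects, one generates particle momenta in a given model and assigns to each event its probability of being observed. The second step must be repeated for every detector and every lifetime.

The program \texttt{Displaced Decay Counter} (\texttt{DDC}) of Domingo, G\"unther, Kim and Wang~\cite{DDC} performs this step without random numbers. It averages over rotations about the beam axis by replacing the detector with layers of fixed azimuthal aperture. Its refined models of off-axis detectors target a geometrical accuracy of $2$--$4\%$. The LLP must start at the interaction point, be unaffected by matter and fly straight, and its decay products are not followed. Further detector designs have since been added to the program (see e.g.\ Refs.~\cite{Bernal,WangEWPT}). The purpose of this paper is to keep the deterministic average while removing the geometrical mismatch and most of these restrictions.

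Several other approaches lift some of the restrictions by sampling. First, \texttt{SensCalc}~\cite{SensCalc} integrates the exact azimuthal coverage and a decay-product acceptance against the LLP spectrum. As published, it estimates both from random azimuths on a grid and assumes prompt production; see Ref.~\cite{Climescu} for a recent application of this formalism. Next, \texttt{FastSim}~\cite{FastSim} draws an azimuth and a decay point and tests the daughter tracks against sensor planes. A framework with track requirements also exists for CODEX-b~\cite{Gorordo}. Then, \texttt{SIREN}~\cite{SIREN} treats rare interactions in complex geometries by weighted injection. Furthermore, Refs.~\cite{Gunther,Dreiner} include long-lived parent mesons by drawing the first vertex and integrating the last flight. Ref.~\cite{Dreiner} finds that this displacement changes the reach obtained with \texttt{FORESEE}~\cite{FORESEE}. Finally, sampled vertices can be reweighted to other lifetimes, although this becomes unreliable at short ones~\cite{Knapen:2022afb}. The error of $n$ independent draws decreases as $n^{-1/2}$. To our knowledge, no deterministic error bound has been given for the azimuthally averaged acceptance of a decay chain.

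We obtain an error that decreases as $e^{-c\sqrt n}$ with $n$ fixed angles, uniformly in the lifetimes, the momenta and the dimensions of the detector. We also obtain a faster two-sided estimate for moderate and long lifetimes. The underlying tools are classical: integration over simplices~\cite{Baldoni,deBoor}, the description of hyperplane arrangements by signs of determinants~\cite{OM}, Gaussian quadrature from moments~\cite{Gautschi} (also used for probability tables in neutron transport~\cite{Hebert}), and the trapezoidal rule after a change of variable~\cite{Stenger,TW}. Our lower bound adapts an idea of Newman~\cite{Newman}; related bounds for sums of exponentials appear in Refs.~\cite{McLean,Sharp}. The new ingredient is a representation of the rotating event that is free of subtractions, which makes the estimates independent of all rates.

A limitation of this work is that it is purely analytical. We provide no code, and the numbers below are evaluations of proven bounds, which assume exact arithmetic. In Section~\ref{sec:method} we state and derive the results. We apply them to several benchmarks in Section~\ref{sec:benchmarks} and conclude in Section~\ref{sec:conclusions}.

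\section{The method}\label{sec:method}

\subsection{General features}

\subsubsection{Input}

The calculation requires:
\begin{itemize}
\item An event with $k\geq1$ straight flights of given directions and unspecified lengths $\ell_1,\dots,\ell_k$. Each flight starts at a given point or at the end of an earlier flight. Stable daughters are half-lines of given direction attached to these vertices.
\item A division of space into media $r$ by finitely many planes. In medium $r$, flight $j$ ends at a rate $\Gamma_{jr}>0$ per unit length, by decay or interaction. In vacuum, this rate is the inverse of the boosted decay length $\lambda_j$.
\item A selection $S\in[0,1]$ that depends on which polyhedra contain the vertices and on which polygonal panels the particles cross. It may include branching fractions, local efficiencies, vetoes and coincidences.
\end{itemize}
As in \texttt{DDC}, production is assumed invariant under rotations about the beam axis. We write $f(\varphi)$ for the probability that the event is accepted after a rigid rotation by $\varphi$. The quantity of interest is
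\begin{equation}\label{eq:P}
P=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,f(\varphi).
\end{equation}
The signal yield is the sample mean of $P$ times the cross-section and the luminosity. A scheme that samples the geometry without bias assigns the event a random weight of mean $P$. By the law of total variance, its yield fluctuates at least as much as that computed from $P$ itself.

\subsubsection{Output}

The following statements use two quantities defined in Section~\ref{sec:model}. The optical depth $\xi$ is the exponent of the survival probability, equal to $\sum_j\ell_j/\lambda_j$ in vacuum. The integer $m$ is $k+1$ plus the number of elementary geometrical tests.

\paragraph{Result 1 (two-sided bounds).}
\emph{The function $f(\varphi)$ has a closed form. Suppose that the accepted flight lengths are bounded. Then the moments $\mu_q$ of Eq.~\eqref{eq:mom} are polynomials in the rates, with coefficients given by elementary integrals. If the accepted values of $\xi$ lie in an interval of length $\delta$, then $\mu_0,\dots,\mu_{2n-1}$ determine a sum $P_n$ of $n$ exponentials such that}
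\begin{equation}\label{eq:R1}
P_n\leq P\leq\big(1+\varepsilon_n(\delta)\big)P_n,\qquad
\varepsilon_n(\delta)=\frac{4e^{\delta}}{(2n)!}\Big(\frac{\delta}{4}\Big)^{2n}.
\end{equation}

\paragraph{Result 2 (one rule for all lifetimes).}
\emph{For any input, the circle can be divided into at most $4(k+1)\binom{m}{k+1}$ arcs with the following property. For every integer $J\geq1$, there are $2J+1$ explicit angles $\varphi_i$ per arc and weights $w_i>0$, independent of the rates and of the values of $S$, such that}
\begin{equation}\label{eq:R2}
\Big|P-\sum_iw_if(\varphi_i)\Big|\leq
\frac{2\,(8/3)^{k+1}}{\exp\big[\pi\sqrt{J/(3k+6)}\,\big]-1}
\qquad\text{\emph{for all }}\Gamma_{jr}>0 .
\end{equation}

\paragraph{Result 3 (optimality).}
\emph{There is an input with one flight in vacuum, of rate $\Gamma$, and one triangular panel, for which every function}
\begin{equation}\label{eq:Q}
Q(\Gamma)=w_0+\sum_{i=1}^n(w_i+w_i'\Gamma)\,e^{-\Gamma\tau_i},\qquad n\geq1,\quad \tau_i>0,\quad w_i,w_i'\in\mathbb R,
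\end{equation}
\emph{satisfies}
\begin{equation}\label{eq:R3}
\sup_{\Gamma>0}|P(\Gamma)-Q(\Gamma)|\geq\frac{e^{-2\pi\sqrt n}}{41\sqrt n}.
\end{equation}

For this input, fixed angles, fixed layers and fixed reweighted vertices all produce functions of the form~\eqref{eq:Q}. At fixed $k$ and $m$, Result~2 reaches an accuracy $\eta$ with $O(\log^2(1/\eta))$ angles. Result~3 shows that none of these schemes can do better in general, up to a constant factor.

\subsection{Description of the detector}

\subsubsection{Modeling the decay probability}\label{sec:model}

Let $T_{jr}$ be the length of flight $j$ inside medium $r$, and let $r(j)$ be the medium in which it ends. Then
\begin{equation}\label{eq:f}
f(\varphi)=\int_{\mathbb R_+^k}d^k\ell\;{\cal W}\,e^{-\xi},\qquad
{\cal W}=S\prod_j\Gamma_{j\,r(j)},\qquad \xi=\sum_{j,r}\Gamma_{jr}T_{jr}.
\end{equation}
For $S=1$, successive integration over $\ell_k,\dots,\ell_1$ gives one. Hence $0\leq f\leq1$ for all rates.

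We call a \emph{test} any function
\begin{equation}
g=g_0(\ell)+g_1(\ell)\cos\varphi+g_2(\ell)\sin\varphi
\end{equation}
with $g_0,g_1,g_2$ affine in the lengths. Consider planes $\vec n_a\cdot\vec x=d_a$ and a line of unit direction $\vec u$ through a vertex $\vec x$ of the rotated event. Define
\begin{align}
V_a&=d_a-\vec n_a\cdot\vec x,\qquad D_a=\vec n_a\cdot\vec u,\nonumber\\
E_{ab}&=V_aD_b-V_bD_a=(d_a\vec n_b-d_b\vec n_a)\cdot\vec u-(\vec n_a\times\vec n_b)\cdot(\vec x\times\vec u).\label{eq:tests}
\end{align}
All three are tests, because $\vec x$ is affine in the lengths and $\vec x\times\vec u$ rotates as a single vector. (The last one is the Pl\"ucker test familiar from ray tracing.) The line meets plane $a$ at the signed distance $V_a/D_a$, and $V_b$ takes the value $-E_{ab}/D_a$ at that point. The signs of these tests therefore decide whether a vertex lies in a polyhedron and whether a particle crosses a polygon.

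We fix a finite list of tests whose signs determine $S$. For each flight and the planes separating the media, we add $V_a$ at both ends, $D_a$ and $E_{ab}$. These planes cut the flight into pieces, each of which has a length of one of the forms
\begin{equation}\label{eq:pieces}
\ell_j,\qquad \frac{|V_a|}{|D_a|},\qquad\frac{|E_{ab}|}{|D_a||D_b|}.
\end{equation}
The signs determine which pieces occur and in which media they lie. Where all signs are fixed, ${\cal W}$ is thus constant, and $\xi$ is a sum of terms~\eqref{eq:pieces} with constant positive coefficients.

\subsubsection{Dividing the circle into arcs}

We treat $|\varphi|\leq\pi/2$ and set $s=\tan(\varphi/2)\in[-1,1]$. The other half circle is handled in the same way after turning the event by $\pi$.

\paragraph{Rows and minors.}
Write $\ell_j=t_j/t_0$. Each test defines a linear form $(1+s^2)\,t_0\,g$ in $t=(t_0,\dots,t_k)$, with coefficients of degree at most two in $s$. Together with the coordinates $t_0,\dots,t_k$, these forms are the rows of an $m\times(k+1)$ matrix. By a \emph{minor} we mean the determinant of $k+1$ rows. It is a polynomial in $s$ of degree at most $2k+2$.

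\paragraph{Arcs.}
We cut $[-1,1]$ at the real parts of all complex roots of the minors that do not vanish identically. The minor of the coordinate rows is constant, so each half circle has at most $(2k+2)\binom m{k+1}$ arcs. On an arc $(s_-,s_+)$ we introduce $v\in\mathbb R$ through
\begin{equation}\label{eq:sv}
s=\frac{s_-e^{-v/2}+s_+e^{v/2}}{C},\qquad C=e^{-v/2}+e^{v/2}.
\end{equation}
This gives
\begin{equation}\label{eq:N}
\frac{d\varphi}{2\pi}=\frac{s_+-s_-}{\pi N}\,dv,\qquad
N=C^2(1+s^2)=(1+s_-^2)e^{-v}+2(1+s_-s_+)+(1+s_+^2)e^{v}.
\end{equation}
From now on each test row is multiplied by $C^2$, so that it reads $L_g(t)=Nt_0\,g$.

\paragraph{Positive sums.}
A \emph{positive sum of order $p$} is a nonzero function $U(v)=\sum_{q=-p}^pc_qe^{qv}$ with all $c_q\geq0$. For instance, $N$ is a positive sum of order one. If $p\,|{\rm Im}\,v|<\pi/2$, every term lies in the sector of half-angle $p\,|{\rm Im}\,v|$ about the positive axis. Consequently,
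\begin{equation}\label{eq:sector}
|\arg U(v)|\leq p\,|{\rm Im}\,v|,\qquad
\cos(p\,{\rm Im}\,v)\,U({\rm Re}\,v)\leq|U(v)|\leq U({\rm Re}\,v).
\end{equation}

Our choice of arcs ensures that \emph{a nonzero minor with $p$ test rows is, up to a sign, a positive sum of order $p$}. Indeed, it equals $C^{2p}$ times a real polynomial in $s$ of degree at most $2p$. The latter splits into factors $s-a$ and $(s-a)^2+b^2$, with $a$ outside the open arc. The two coefficients of
\[
C\,(s-a)=(s_--a)e^{-v/2}+(s_+-a)e^{v/2}
\]
then cannot have opposite signs. Hence $C^2(s-a)^2+C^2b^2$ has nonnegative coefficients, as do the remaining powers of $C$. Multiplying the factors proves the claim.

\subsubsection{Dividing the flight lengths into simplices}

\paragraph{Faces.}
At fixed real $v$, the hyperplanes defined by the rows divide the orthant $t\geq0$ into cones. We call these cones and all their nonzero faces simply faces. A one-dimensional face, or ray, is spanned by the cofactor vector of $k$ independent rows, with the sign that places it in the orthant. The value of any row on this vector is a minor up to a sign, or zero. The sign patterns of the rays are therefore constant along the arc.

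A face is generated by the rays whose nonzero signs agree with its own, and a sign pattern occurs exactly when the sum of these rays has that pattern. Hence the faces and their inclusions are also constant along the arc. For each face $F$, let $Y_F$ be the sum of the cofactor vectors of its rays, with one fixed choice per ray. It lies in the relative interior of $F$.

\paragraph{Flags.}
A flag is a sequence of faces $F_0\subset\dots\subset F_k$ with $\dim F_i=i+1$. Write $Y_i=Y_{F_i}$. The cones spanned by $Y_0,\dots,Y_k$, one for each flag, form a barycentric subdivision and thus partition the orthant up to a null set. On each of them we set
\begin{equation}\label{eq:beta}
t=\sum_{i=0}^k\beta_iY_i,\quad\beta_i>0,\quad\sum_i\beta_i=1,\qquad
d^k\ell=\frac{h}{t_0^{k+1}}\,d^k\beta,\qquad h=|\det(Y_0,\dots,Y_k)|.
\end{equation}
All the rays involved belong to $F_k$, so no row takes opposite signs on them. At fixed $\beta$, each $t_j$ is therefore a positive sum of order $k$, and each nonzero $|L_g(t)|$ is a positive sum of order $k+1$.

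The Jacobian can also be written without subtractions. Choose a row $L_0$ that does not vanish on $F_0$. For $i\geq1$, choose a row $L_i$ that vanishes on $F_{i-1}$ but not on $F_i$. The matrix $L_i(Y_j)$ is triangular with nonzero diagonal, so that
\begin{equation}\label{eq:h}
h=\frac{\prod_{i=0}^k|L_i(Y_i)|}{|\det(L_0,\dots,L_k)|}.
\end{equation}
Every factor here, including the denominator, is a positive sum of order $k+1$. The rows $L_1,\dots,L_k$ and the signs of the $L_i(Y_i)$ determine the flag, so there are at most $(2m)^k$ flags.

\paragraph{Closed form at fixed azimuth.}
On the cone of a flag, $\Xi(t)=t_0\xi$ is linear in $t$. A vector $Y_i$ with $Y_{i0}>0$ represents a corner in the space of lengths, at which $\xi_i=\Xi(Y_i)/Y_{i0}$. A vector with $Y_{i0}=0$ represents an unbounded direction, and $\Xi(Y_i)>0$ because the rates are positive. Let $A$ be the set of corners. Integrating along the unbounded directions, and applying the Hermite--Genocchi formula~\cite{deBoor} to the corners, we find
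\begin{equation}\label{eq:closed}
f(\varphi)=\sum_{\rm flags}\frac{{\cal W}\,h}{\prod_{i\in A}Y_{i0}\,\prod_{i\notin A}\Xi(Y_i)}\;
\sum_{i\in A}\frac{e^{-\xi_i}}{\prod_{j\in A\setminus\{i\}}(\xi_j-\xi_i)} .
\end{equation}
Coinciding values of $\xi_i$ are understood as limits. For one flight in vacuum, Eq.~\eqref{eq:closed} reduces to the usual differences of two exponentials.

\subsection{Averaging over the azimuth}

\subsubsection{Two-sided bounds from moments}

We now derive Result~1. Define
\begin{equation}\label{eq:mom}
\mu_q=\int\frac{d\varphi}{2\pi}\int d^k\ell\;{\cal W}\,\xi^q .
\end{equation}
When the accepted lengths are bounded, flags with ${\cal W}\neq0$ have no unbounded direction. Expanding $\xi^q$ in barycentric coordinates and using Dirichlet's integral gives
\begin{equation}\label{eq:momclosed}
\mu_q=\frac{q!}{(q+k)!}\sum_{\rm arcs}\sum_{\rm flags}{\cal W}\,\frac{s_+-s_-}{\pi}
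\int_{-\infty}^{\infty}\frac{h\,dv}{N\prod_iY_{i0}}\sum_{\alpha_0+\dots+\alpha_k=q}\ \prod_{i=0}^k\xi_i^{\alpha_i}.
\end{equation}
Each $\xi_i$ is linear in the rates and rational in $e^v$. At fixed values of $S$, the moment $\mu_q$ is thus a homogeneous polynomial of degree $k+q$ in the rates. Its coefficients are convergent integrals of rational functions, which partial fractions reduce to rational terms, logarithms and arctangents. They need to be computed only once per event.

The $\mu_q$ are the moments of a positive measure $\mu$ on an interval $[\xi_-,\xi_-+\delta]$, and $P=\int e^{-\xi}d\mu$. If $\mu_0=0$, we take $P_n=P=0$. Otherwise $\mu$ has infinite support, since $\xi$ increases strictly with $\ell_k$. The first $2n$ moments then determine its monic orthogonal polynomial $\pi_n$ and its $n$-point Gaussian rule. This rule has its nodes in the interval and positive weights of sum $\mu_0$. Let $P_n$ be its value on $e^{-\xi}$. The standard remainder formula~\cite{Gautschi} reads
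\[
P-P_n=\frac{e^{-\xi_*}}{(2n)!}\int\pi_n^2\,d\mu
\]
for some $\xi_*$ in the interval. Among monic polynomials of degree $n$, $\pi_n$ minimizes this integral. The monic Chebyshev polynomial of the interval is bounded by $2(\delta/4)^n$, so that
\begin{equation}\label{eq:abs}
0\leq P-P_n\leq\frac{4\mu_0e^{-\xi_-}}{(2n)!}\Big(\frac\delta4\Big)^{2n}.
\end{equation}
Since $P_n\geq\mu_0e^{-\xi_--\delta}$, Eq.~\eqref{eq:R1} follows.

In vacuum, short lifetimes or unbounded flights can be handled by adding the cut $\xi\leq n$, which is itself a test. The mean of $e^{\xi/2}$ before any selection is $2^k$, so the cut removes a probability of at most $2^ke^{-n/2}$. Moreover, $\varepsilon_n(n)\leq4(e^3/64)^n\leq4e^{-n}$. With this cut, every event therefore satisfies
\begin{equation}\label{eq:cut}
0\leq P-P_n\leq(2^k+4)\,e^{-n/2}.
\end{equation}
The moments must then be recomputed when the lifetimes change. The next construction avoids this.

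\subsubsection{One rule for all lifetimes}

To derive Result~2, we write the contribution of an arc to $P$ as $\int\Phi\,dv$, where
\begin{equation}\label{eq:Phi}
\Phi(v)=\frac{s_+-s_-}{\pi N}\,f=\frac{s_+-s_-}{\pi}\sum_{\rm flags}{\cal W}\int d^k\beta\;\frac{h\,e^{-\xi}}{N\,t_0^{k+1}} .
\end{equation}
For real $v$ we have $f\leq1$ and $N\geq e^{|v|}$. Hence, whatever the rates,
\begin{equation}\label{eq:tail}
0\leq\Phi(v)\leq\frac{s_+-s_-}{\pi}\,e^{-|v|}.
\end{equation}
We continue the integrand of Eq.~\eqref{eq:Phi}, at fixed $\beta$, to the strip $|{\rm Im}\,v|<\sigma=\pi/(6k+12)$. In doing so, each absolute value is replaced by the positive sum that it equals on the real axis.

\paragraph{The exponent.}
Let $\hat D_a=ND_a$. Up to a sign, this is the minor formed by the row of $D_a$ and the rows $t_1,\dots,t_k$. If nonzero, $|\hat D_a|$ is therefore a positive sum of order one. The lengths~\eqref{eq:pieces} become
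\begin{equation}
\frac{t_j}{t_0},\qquad\frac{|L_{V_a}(t)|}{t_0\,|\hat D_a|},\qquad\frac{N\,|L_{E_{ab}}(t)|}{t_0\,|\hat D_a||\hat D_b|}.
\end{equation}
In each case, the orders add up to at most $k+2$ in the numerator and at most $k+2$ in the denominator. By Eq.~\eqref{eq:sector}, the argument of the ratio is at most $(2k+4)\sigma=\pi/3$ in magnitude. Its modulus is at least its value at ${\rm Re}\,v$ times
\begin{equation}\label{eq:cos}
\cos\sigma\,\cos[(k+1)\sigma]\geq\cos[(k+2)\sigma]=\frac{\sqrt3}{2}.
\end{equation}
Since $\xi$ is a positive combination of such ratios, we obtain, for all rates,
\begin{equation}\label{eq:Rexi}
{\rm Re}\,\xi(v)\geq\frac{\sqrt3}{4}\,\xi({\rm Re}\,v).
\end{equation}

\paragraph{The prefactor.}
By Eqs.~\eqref{eq:sector}, \eqref{eq:h} and \eqref{eq:cos}, the modulus of $h/N$ exceeds its value at ${\rm Re}\,v$ by a factor of at most $2/\sqrt3$. The same holds for $1/t_0$. Let $\tilde\Phi$ denote the function~\eqref{eq:Phi} for the same selection, with all rates multiplied by $\sqrt3/4$. This rescaling multiplies ${\cal W}$ by $(\sqrt3/4)^k$, and so
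\begin{equation}\label{eq:self}
|\Phi(v)|\leq\Big(\frac2{\sqrt3}\Big)^{k+2}\Big(\frac4{\sqrt3}\Big)^{k}\,\tilde\Phi({\rm Re}\,v)
=\frac43\Big(\frac83\Big)^k\,\tilde\Phi({\rm Re}\,v).
\end{equation}
The acceptance at a complex angle is thus controlled by a physical acceptance at longer lifetimes. In particular, $\sum_{\rm arcs}\int\tilde\Phi\,dv\leq1$, however many arcs and flags there are.

No denominator vanishes in the strip, so each integrand is analytic. The bound~\eqref{eq:self} also holds with the modulus taken inside the $\beta$ integral. Cauchy's formula and Fubini's theorem then show that $\Phi$ is analytic. By Eq.~\eqref{eq:tail} applied to $\tilde\Phi$, it tends to zero uniformly at both ends of the strip.

\paragraph{The rule.}
We use Theorem~5.1 of Ref.~\cite{TW}. Let $\Phi$ be analytic for $|{\rm Im}\,v|<\sigma$ and tend to zero uniformly at infinity, with $\int|\Phi|\,dv\leq M$ on every horizontal line of the strip. Then, for any step $H>0$,
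\begin{equation}\label{eq:trap}
\Big|\int\Phi\,dv-H\sum_{q\in\mathbb Z}\Phi(qH)\Big|\leq\frac{2M}{e^{2\pi\sigma/H}-1}.
\end{equation}
We choose
\begin{equation}\label{eq:rule}
H=\frac{\pi}{\sqrt{(3k+6)J}},\qquad v_q=qH,\qquad w_q=\frac{(s_+-s_-)H}{\pi N(v_q)},\qquad|q|\leq J,
\end{equation}
and obtain the angles from Eq.~\eqref{eq:sv}. With this step, $2\pi\sigma/H=JH=\pi\sqrt{J/(3k+6)}$. By Eq.~\eqref{eq:self}, the errors~\eqref{eq:trap} of all arcs add up to at most $(8/3)^{k+1}/(e^{JH}-1)$. The lengths $s_+-s_-$ add up to four, so by Eq.~\eqref{eq:tail} the omitted terms $|q|>J$ contribute at most $(8/\pi)e^{-JH}$. The second bound is smaller than the first, which proves Eq.~\eqref{eq:R2}.

\subsubsection{Optimality}

For Result~3, consider an LLP that leaves the interaction point along the beam and emits a daughter at a right angle. The daughter is required to hit the triangle $x=1$, $0\leq z\leq y\leq1$. For $\cos\varphi>0$, it reaches the plane $x=1$ at $(1,\tan\varphi,\ell)$. Thus $f=1-e^{-\Gamma\tan\varphi}$ on $[0,\pi/4]$ and $f=0$ elsewhere, and
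\begin{equation}
P(\Gamma)=\frac1{2\pi}\int_0^1\frac{1-e^{-\Gamma\tau}}{1+\tau^2}\,d\tau .
\end{equation}
Given $Q$ as in Eq.~\eqref{eq:Q}, set
\begin{equation}
B(\tau)=\prod_{i=1}^n\frac{\tau-\tau_i}{\tau+\tau_i},\qquad
G(\tau)=\frac{\tau B(\tau)^2}{(1+\tau)^2}=\int_0^\infty\nu(\Gamma)\,e^{-\Gamma\tau}d\Gamma .
\end{equation}
The function $\nu$ exists and decays exponentially, because $G$ is rational, vanishes at infinity and has only negative poles. Since $G(0)=G(\tau_i)=G'(\tau_i)=0$, we have $\int\nu Q\,d\Gamma=0$. With $\eta=\sup|P-Q|$, it follows that
\begin{equation}\label{eq:dual}
\eta\int_0^\infty|\nu|\,d\Gamma\geq\Big|\int_0^\infty\nu P\,d\Gamma\Big|
=\frac1{2\pi}\int_0^1\frac{G\,d\tau}{1+\tau^2}\geq\frac1{16\pi}\int_0^1\tau B^2\,d\tau .
\end{equation}

We first bound the left-hand side. On the axis $\tau={\rm i}\omega$, we have $|B|=1$ and $|B'|\leq\sum_i2\tau_i/(\tau_i^2+\omega^2)\leq n/|\omega|$. Hence $|G|=|\omega|/(1+\omega^2)$ and $|G'|\leq(2n+1)/(1+\omega^2)$. The Cauchy--Schwarz inequality and Plancherel's theorem give
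\begin{equation}\label{eq:nu}
\Big(\int|\nu|\,d\Gamma\Big)^2\leq\frac\pi2\int(1+\Gamma^2)\,\nu^2\,d\Gamma\leq\frac\pi8\big[1+(2n+1)^2\big]\leq2\pi n^2 .
\end{equation}

For the right-hand side, note that the logarithm of the modulus of each factor of $B$ is nonpositive on $(0,\infty)$. Its integral against $d\tau/\tau$ equals $-4\sum_{q\geq0}(2q+1)^{-2}=-\pi^2/2$. Jensen's inequality for this measure on $[e^{-\Lambda},1]$ therefore yields
\begin{equation}\label{eq:jensen}
\int_0^1\tau B^2\,d\tau\geq\int_{e^{-\Lambda}}^1\tau^2B^2\,\frac{d\tau}\tau\geq\Lambda\exp\Big[-\Lambda-\frac{n\pi^2}{\Lambda}\Big].
\end{equation}
We take $\Lambda=\pi\sqrt n$. Since $16\sqrt{2\pi}<41$, Eqs.~\eqref{eq:dual}--\eqref{eq:jensen} give Eq.~\eqref{eq:R3}.

\section{Physics benchmarks}\label{sec:benchmarks}

In this section, we evaluate the bounds in three situations. For a direct comparison we use the detector dimensions of Ref.~\cite{DDC}, although the MATHUSLA and ANUBIS designs have since been revised.

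\subsection{A single LLP from the interaction point}

This is the case treated by \texttt{DDC}. MATHUSLA and CODEX-b are boxes $[-X_1,X_2]\times[y_1,y_2]\times[z_1,z_2]$, given in meters by
\[
[-42.41,57.59]\times[60,85]\times[68,168]\qquad\text{and}\qquad[-7,3]\times[26,36]\times[5,15].
\]
Let $\theta\in(0,\pi/2)$ be the polar angle of the LLP and $\psi$ its azimuth measured from the $y$ axis. On the side of the box of width $X$, the trajectory enters and leaves at the transverse radii
\[
\rho_{\rm in}=\max\Big(\frac{y_1}{\cos\psi},\,z_1\tan\theta\Big),\qquad
\rho_{\rm out}=\min\Big(\frac{y_2}{\cos\psi},\,\frac{X}{\sin\psi},\,z_2\tan\theta\Big).
\]
The moments reduce to
\begin{equation}
\mu_q=\frac{(\lambda\sin\theta)^{-q-1}}{2\pi(q+1)}\sum_{X=X_1,X_2}\int_0^{\pi/2}\max\big(0,\,\rho_{\rm out}^{q+1}-\rho_{\rm in}^{q+1}\big)\,d\psi .
\end{equation}
Up to the reflection $\psi\to\pi/2-\psi$, only the primitives $I_q$ of $\cos^{-q}\psi$ are needed. They are $I_0=\psi$, $I_1={\rm artanh}(\sin\psi)$ and $qI_{q+1}=\sin\psi\,\cos^{-q}\psi+(q-1)I_{q-1}$. The Gaussian nodes and weights scale as $1/\lambda$, so that
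\begin{equation}
P_n=\frac1\lambda\sum_{i=1}^nW_i\,e^{-R_i/\lambda},
\end{equation}
with lengths $W_i$ and $R_i$ that depend only on $\theta$.

Let $\kappa$ be the ratio of the largest to the smallest transverse radius in the detector, and let $\ell_{\max}$ be the largest distance from the interaction point. At fixed $\theta$, the accepted lengths span at most $\Delta=\ell_{\max}(1-1/\kappa)$, so we may take $\delta=\Delta/\lambda$. For MATHUSLA, $\kappa<1.712$ and $\ell_{\max}<196.9$\,m give $\Delta<82$\,m. For CODEX-b, $\kappa<1.42$ and $\ell_{\max}<39.7$\,m give $\Delta<12$\,m.

The inequalities~\eqref{eq:R1} and~\eqref{eq:abs} do not require flat walls, and thus also apply to the ANUBIS shaft. This is a vertical cylinder of radius $9$\,m, with its axis at $z=14$\,m and $24\,{\rm m}\leq y\leq80$\,m. Here $\kappa<3.36$ and $\ell_{\max}<83.3$\,m give $\Delta<59$\,m. The crossing distances contain the square root of a quadratic polynomial in $\sin\psi$, so the moments involve incomplete elliptic integrals.

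\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\toprule
 & & & \multicolumn{3}{c}{Valid for $\lambda$ above}\\
$n$ & $\delta$ & Relative error below & MATHUSLA & CODEX-b & ANUBIS\\
\midrule
$3$ & $1$ & $3.7\times10^{-6}$ & $82$\,m & $12$\,m & $59$\,m\\
$6$ & $4$ & $4.6\times10^{-7}$ & $21$\,m & $3$\,m & $15$\,m\\
$15$ & $16$ & $1.6\times10^{-7}$ & $5.2$\,m & $0.75$\,m & $3.7$\,m\\
\bottomrule
\end{tabular}
\caption{Precision guaranteed by Eq.~\eqref{eq:R1} with $n$ exponentials, for every polar angle.}\label{tab:prec}
\end{table}

The resulting guarantees are collected in Table~\ref{tab:prec}. For comparison, Ref.~\cite{DDC} uses 21 layers for MATHUSLA and aims at a percent-level acceptance. Its refined models of CODEX-b and ANUBIS aim at geometrical accuracies of $2\%$ and $3\%$.

The absolute error can be bounded with no condition on the lifetime. In Eq.~\eqref{eq:abs} we take $\delta=(\kappa-1)\xi_-$ and use $\mu_0\leq\delta$. Since $\xi^pe^{-\xi}\leq p!/\sqrt{2\pi p}$, we find
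\begin{equation}\label{eq:allambda}
0\leq P-P_n\leq16\sqrt{\frac{2n+1}{2\pi}}\Big(\frac{\kappa-1}4\Big)^{2n+1}\qquad\text{for all }\lambda\text{ and }\theta .
\end{equation}
With $n=6$, this is below $5\times10^{-9}$ for MATHUSLA and $5\times10^{-12}$ for CODEX-b. The convergence is faster than in Result~3 because the accepted lengths here stay away from zero.

\subsection{Requirements on the decay products}

The default criterion of \texttt{FastSim}~\cite{FastSim} requires two charged daughters above a momentum threshold to cross four sensor panes each. The thresholds are invariant under rotations, and the crossings are decided by the tests~\eqref{eq:tests}. For given daughter momenta, the moments in MATHUSLA thus remain elementary, by Eq.~\eqref{eq:momclosed}. Such a requirement can only reduce the measure $\mu$. Table~\ref{tab:prec} and Eq.~\eqref{eq:allambda} therefore hold unchanged for reconstructable vertices, and neither the azimuth nor the decay point has to be drawn.

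\subsection{A chain of two long-lived particles}

Finally, let a long-lived parent from the interaction point decay to a second LLP, which must decay inside MATHUSLA. In vacuum, the six faces are the only tests, so that $k=2$ and $m=9$.

If the two directions differ by at most $90^\circ$, then $\ell_1^2+\ell_2^2\leq\ell_{\max}^2$, and hence $\xi\leq\ell_{\max}(\lambda_1^{-2}+\lambda_2^{-2})^{1/2}$. For $\lambda_1,\lambda_2\geq100$\,m we may take $\delta=2.8$, and $\varepsilon_4(2.8)<10^{-4}$. The moment $\mu_q$ has $q+1$ coefficients. Thus 36 numbers per event fix the acceptance to $0.01\%$ over this entire quadrant of decay lengths.

Ref.~\cite{Dreiner} restricts the decay of a parent meson to a cylinder of radius $1.77$\,m and half-length $4$\,m around the interaction point. For a neutral parent, this is an upper limit on $\ell_1$ that does not depend on $\varphi$, and is therefore a test. It implies $\ell_1<4.4$\,m and $\ell_2<201.3$\,m, and confines the transverse length of the second flight to $[58.2,104.5]$\,m. For any opening angle we may then take $\delta=4.4\,{\rm m}/\lambda_1+90\,{\rm m}/\lambda_2$. Six exponentials give a relative error below $4.6\times10^{-7}$ whenever $\lambda_1\geq4.4$\,m and $\lambda_2\geq30$\,m.

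Without this veto, and with no condition on the angles or the lifetimes, Result~2 applies with at most 1008 arcs. The absolute error is below $10^{-6}$ for $J=400$ and below $10^{-12}$ for $J=1200$. Doubling the number of digits thus triples the number of angles, whereas independent sampling would require $10^{12}$ times as many draws. The same errors hold if the first particle is absorbed in rock or produces the second one by scattering there. A flat boundary between rock and air adds at most five tests, which changes the number of arcs but not the right-hand side of Eq.~\eqref{eq:R2}.

\section{Conclusions}\label{sec:conclusions}

In this paper, we have extended the deterministic azimuthal average of \texttt{DDC} to exact polyhedral geometries, decay chains, piecewise homogeneous matter and requirements on tracks. Elementary moments bound the acceptance from both sides. For the MATHUSLA, CODEX-b and ANUBIS designs, a few exponentials replace percent-level targets by guarantees at the level of parts per million, over the ranges of Table~\ref{tab:prec}. For arbitrary lifetimes and interaction lengths, $O(\log^2(1/\eta))$ fixed angles suffice for an absolute accuracy $\eta$, and this order cannot be improved in general.

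Some restrictions remain. The flights are straight, so bending and rescattering are not included. For chains, curved walls must in general be bracketed by inner and outer polyhedra. The worst-case number of arcs grows quickly with $k$ and $m$, and only an implementation can establish running times and sensitivity to rounding. Lastly, our bounds concern the geometrical integration alone: the statistical error of the sample of momenta and the uncertainties of the production model must still be added.

\end{document}
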